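# An exact sum rule for local and thermodynamic density fluctuations in the Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** If the fluctuation–dissipation theorem held site by site, the on-site density variance divided by the compressibility would equal the temperature $T$. For the square-lattice Hubbard model we derive an exact sum rule for these two quantities. Averaged with a positive weight over chemical potential and stronger interactions, their ratio is a temperature $\Theta$ fixed by the pressure at one state point. We prove that $\Theta>T$ at every filling, repulsion and temperature. At the centre of a Hubbard band, $\Theta-T$ is of order $t^2/(t+T)$, uniformly in $U$. In the Mott insulator, $\Theta$ is asymptotic to $\max\{T,\,U/[4\ln(U/t)]\}$. For the half-filled lattice with flux $\pi$ we remove the average and show that the number variance of every region exceeds its thermodynamic value by at least a boundary term.

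---

Correlated fermions on a lattice are hard to treat when tunneling, repulsion and temperature are comparable. Away from half filling, quantum Monte Carlo simulation is also obstructed by the sign problem. Experiments with ultracold atoms operate in just this regime, so exact relations between their observables are valuable.

One such relation is the fluctuation–dissipation theorem, which underlies fluctuation thermometry [1]. With $k_B$ and the lattice constant set to one, it reads

$$T\kappa=\delta n^2+\delta n^2_{\rm n.l.}. \tag{1}$$

Here $\kappa=\partial n/\partial\mu$, $\delta n^2$ is the variance on one site, and $\delta n^2_{\rm n.l.}$ sums the connected density correlations with all other sites. Deviations from the local version $T\kappa=\delta n^2$ were proposed as a probe of quantum phases in Ref. [2]. Drewes *et al.* [3] measured them for $1.6\le U/t\le12$. They found $\delta n^2_{\rm n.l.}<0$ in the metal and nearly zero in the Mott insulator. Hartke *et al.* [4] later imaged the non-local correlations, and pointed out that in a cold Mott insulator they must cancel the on-site term. Cluster dynamical mean-field theory reproduces the data of Ref. [3], but predicts that $\kappa$ diverges at a doped critical point [5]. The sign of $\delta n^2_{\rm n.l.}$ is therefore not expected to be the same at every state point.

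The closest rigorous results concern half filling. Kubo and Kishi proved $\kappa\le1/U$ on bipartite lattices [6], and Grover recently proved a Mott gap, for $U>8(1+\sqrt2)t$ on the square lattice [7]. Neither compares $\kappa$ with $\delta n^2$. Here we make that comparison exactly, for all parameters. We use the fact that the local theorem is equivalent to a heat equation in which $U$ acts as time. Such equations are familiar for mean-field spin models [8]. In the Hubbard model the non-local correlations appear as a source term, whose integral can be evaluated.

We consider an $L\times L$ torus, with $L\ge4$ even and $V=L^2$, and the Hamiltonian

$$H=\sum_{\langle ij\rangle}h_{ij}+\frac U2\sum_i q_i^2-\mu\sum_i q_i,\qquad h_{ij}=-t\sum_\sigma\big(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.}\big). \tag{2}$$

Here $q_i=n_{i\uparrow}+n_{i\downarrow}-1$, $t>0$ and $U\ge0$, so $\mu=0$ is half filling. We call $P=(T/V)\ln{\rm Tr}\,e^{-H/T}$ the pressure. It is measurable as $P=\int_{-\infty}^\mu n\,d\mu'-\mu-U/2$. It is convex in each of $t$, $U$ and $\mu$, and even in $\mu$ by particle–hole symmetry. Translation invariance gives

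$$n-1=\partial_\mu P,\qquad \kappa=\partial_\mu^2P,\qquad \delta n^2=-2\partial_UP-(\partial_\mu P)^2 . \tag{3}$$

For an auxiliary temperature $\theta>0$, define

$$A_\theta=2^{T/\theta}+2e^{-U/2\theta}\cosh(\mu/\theta),\qquad \Psi(\theta)=\theta\ln A_\theta . \tag{4}$$

The pressure of the atomic limit $t=0$ is $P_{\rm at}=\Psi(T)$.

Now fix a state point $(U_0,\mu_0,T)$. For $U>U_0$ let

$$G_\theta(U,\mu)=\frac{e^{-(\mu-\mu_0)^2/2\theta(U-U_0)}}{\sqrt{2\pi\theta(U-U_0)}},\qquad [X]_\theta=\int_{U_0}^\infty\! dU\int_{-\infty}^{\infty}\! d\mu\;G_\theta\,e^{P/\theta}X . \tag{5}$$

The weight is positive. It starts as a delta function at the chosen point and spreads in $\mu$ as $U$ grows. The quantities $P$ and $X$ are always evaluated at the physical temperature $T$.

**Theorem 1.** *Let $U_0\ge0$, $\mu_0\in\mathbb R$ and $T>0$.*

*(a) For every $\theta\ge T$, both $[\delta n^2]_\theta$ and $[\kappa]_\theta$ are finite, and*

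$$[\delta n^2]_\theta-\theta[\kappa]_\theta=2\theta\big(e^{P/\theta}-A_\theta\big)\Big|_{U_0,\mu_0}. \tag{6}$$

*In particular, $[\delta n^2_{\rm n.l.}]_T=-2T\big(e^{P/T}-e^{P_{\rm at}/T}\big)\big|_{U_0,\mu_0}<0$.*

*(b) At $(U_0,\mu_0)$ the equation $\Psi(\Theta)=P$ has a unique solution, and*

$$\frac{[\delta n^2]_\Theta}{[\kappa]_\Theta}=\Theta>T . \tag{7}$$

*(c) At the centre of a Hubbard band, $|\mu_0|=U_0/2$,*

$$\frac1{10}\,\frac{t^2}{t+T}\le\Theta-T\le15\,\frac{t^2}{t+T}. \tag{8}$$

*(d) At half filling, with $T_*=U_0/[4\ln(U_0/t)]$,*

$$\frac{\Theta}{\max\{T,T_*\}}\to1\qquad\text{as }U_0/t\to\infty, \tag{9}$$

*uniformly in $T$ and $L$.*

Part (a) establishes the sign observed in Ref. [3] as an exact statement about averages. By (b), a thermometer that ignores non-local correlations reads $\Theta$ on average. By (c), its error in the metal has the same order for every repulsion. Part (d) shows that the agreement of local and thermodynamic fluctuations in the Mott insulator is a high-temperature effect. Below $T_*$ the averaged reading saturates, at a value much larger than $t$.

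For $U_0=0$ the pressure is that of the ideal gas, so $\Theta$ is explicit, although the averages run through the whole interacting crossover. For example, at $\mu_0=0$ the limits $L\to\infty$, $T\to0$ give $P=16t/\pi^2$ and $\Theta=16t/(\pi^2\ln3)$.

The proof needs only variational estimates of the pressure. Write $\phi=P-P_{\rm at}$ and $\Lambda=t+T+U/4$.

**Lemma.** *The following hold for any choice of signs of the hopping amplitudes.*

*(i) $\phi>0$. Moreover, $\phi\ge t^2/(8\Lambda)$ at $\mu=0$, and $\phi\ge t^2/[9(t+T)]$ at $|\mu|=U/2$.*

*(ii) $\phi\le6t^2/(t+T)$.*

*(iii) $P(U,\mu)\le P_{\rm at}(U-s,\mu)+32t^2/s$ for $s\ge8t$.*

*(iv) With $Y=e^{(\mu-U/2)/T}$, one has $Y\le e^{P/T}\le Y+2e^{4t/T}+e^{(8t-\mu-U/2)/T}$.*

*Proof.* The two-site operator $h_{ij}+\frac U2(q_i^2+q_j^2)$ has the following eigenvalues:

- $U$ with zero or four fermions;
- $U/2\pm t$, each twice, with one fermion, and likewise with three;
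- $0$ (three times), $U$ and $\frac12(U\pm\sqrt{U^2+16t^2})$ with two fermions.

(i) Cover the torus by $V/2$ disjoint bonds. The remaining hopping has zero expectation in the product of their Gibbs states. Put $x=U/2T$, $y=t/T$ and $v=\sqrt{x^2+4y^2}$. The Peierls–Bogoliubov inequality gives

$$e^{2\phi/T}\ge1+\frac{2e^{-x}}{A_T^2}\Big[4\cosh(\mu/T)(\cosh y-1)+\cosh v-\cosh x\Big]>1 . \tag{10}$$

At $\mu=0$ this bound is at least $\frac34+\frac14\cosh^2(v/2)/\cosh^2(x/2)$. Concavity of the logarithm and $\tanh u\ge u/(1+u)$ yield

$$\phi\ge\frac T4\int_{x/2}^{v/2}\tanh u\,du\ge\frac{Ty^2}{8+4v}\ge\frac{t^2}{8\Lambda}.$$

At $|\mu|=U/2$ we have $A_T=3+e^{-2x}$, and the bound (10) is at least $\frac59+\frac49\cosh y$. Hence $\phi\ge\frac{2T}9\ln\cosh y\ge t^2/[9(t+T)]$.

(ii) The hopping is a sum of $V/2$ stars $\sum_jh_{ij}$, centred on one sublattice and each of norm $4t$. Thus $\phi\le2t$.

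Next, switch on the stars one at a time, each with a coupling running from 0 to 1. The first derivative of $\ln{\rm Tr}\,e^{-H/T}$ vanishes at zero coupling, where the central occupation is conserved. The second derivative is at most $(4t/T)^2$. Thus $\phi\le4t^2/T$. Averaging the two bounds with weights $t/(t+T)$ and $T/(t+T)$ gives (ii).

(iii) The two-site spectrum with $U$ replaced by $s/4\ge2t$ shows that $h_{ij}\ge-\frac s8(q_i^2+q_j^2)-16t^2/s$. Sum this over the $2V$ bonds.

(iv) The lower bound is the contribution of the filled lattice. For the upper bound, sum $h_{ij}\ge-t(2-q_i-q_j)$ over the bonds. ∎

*Proof of Theorem 1.* (a) Let $E=e^{P/\theta}$. By (3),

$$\partial_UE+\frac\theta2\,\partial_\mu^2E=-\frac{E}{2\theta}\,(\delta n^2-\theta\kappa). \tag{11}$$

The function $A_\theta$ solves this equation with zero right side, while $\partial_UG_\theta=\frac\theta2\partial_\mu^2G_\theta$. At finite $L$, the function $E$ and its derivatives grow at most exponentially in $|\mu|$. We may therefore multiply by $G_\theta$ and integrate by parts. For any $U_1>U_0$ we obtain

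$$\frac1{2\theta}\int_{U_0}^{U_1}\!dU\!\int\! d\mu\;G_\theta E\,(\delta n^2-\theta\kappa)=(E-A_\theta)\Big|_{U_0,\mu_0}-\int\! d\mu\;G_\theta\,(E-A_\theta)\Big|_{U_1}. \tag{12}$$

It remains to control large $U$. Below, $C$ denotes constants independent of $U$, $\mu$ and $L$.

First we show that, everywhere,

$$|E-A_\theta|\le C,\qquad E\,\delta n^2\le C. \tag{13}$$

By symmetry take $\mu\ge0$, and let $r=T/\theta\le1$. Lemma (iv) and subadditivity of the $r$-th power give $Y^r\le E\le Y^r+C$. Since $0\le A_\theta-Y^r\le3$, the first bound follows.

For the second, convexity gives $T(n-1)\ge P(\mu)-P(\mu-T)$. Applying (iv) at both chemical potentials, we get $2-n\le\ln(1+C/Y)$. Consequently

$$\delta n^2\le\min\{1,\langle(1-q_i)^2\rangle\}\le\min\{1,2(2-n)\}\le\min\{1,C/Y\},$$

which proves (13).

Next take $|\mu|\le U/4$ and $U\ge64t$. Convexity in $U$ and Lemma (iii), with $s=U/8$, give

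$$T\ln2+\frac U{16}\langle q_i^2\rangle\le P(U,\mu)+\frac U{16}\langle q_i^2\rangle\le P(7U/8,\mu)\le T\ln2+Te^{-U/8T}+\frac{256t^2}{U}. \tag{14}$$

In this region, therefore, $|E-A_\theta|\le C/U$ and $E\,\delta n^2\le C/U^2$.

The Gaussian $G_\theta$ gives the region $|\mu|>U/4$ a weight exponentially small in $U$. Together with (13), this shows that the last term of (12) tends to zero and that $[\delta n^2]_\theta<\infty$. Since $\kappa>0$, Eq. (12) then implies $[\kappa]_\theta<\infty$ and (6). The strict sign at $\theta=T$ is Lemma (i).

(b) Write $A_\theta=\sum_qe^{a_q/\theta}$, with $a_0=T\ln2$ and $a_{\pm1}=\pm\mu_0-U_0/2$. Then $\Psi'(\theta)$ is the Shannon entropy of the probabilities $p_q\propto e^{a_q/\theta}$, so $0<\Psi'\le\ln3$. Also $\Psi(\theta)\to\infty$ as $\theta\to\infty$, and $\Psi(T)=P_{\rm at}<P$. Hence $\Theta$ exists, is unique and exceeds $T$. The right side of (6) vanishes at $\theta=\Theta$, which gives (7).

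(c) Here the $p_q$ are proportional to $2^{T/\theta}$, $1$ and $e^{-U_0/\theta}$. For $\theta\ge T$ none exceeds $2/3$, so $\Psi'\ge\ln(3/2)$. Thus $\phi/\ln3\le\Theta-T\le\phi/\ln(3/2)$, and (8) follows from Lemma (i) and (ii).

(d) Write $U$ for $U_0$, and define

$$\psi(\theta)=\theta\ln\big(1+2e^{-g/\theta}\big),\qquad g=U/2+T\ln2 .$$

The defining equation becomes $\psi(\Theta)=P-T\ln2$. Both $\psi(\theta)$ and $\psi(\theta)/\theta$ are increasing. Fix $0<\epsilon<1$ and let $M=\max\{T,T_*\}$.

For the lower bound we may assume $T<T_*$, since $\Theta>T$. For large $U/t$, Lemma (i) gives $\psi(\Theta)\ge\phi\ge t^2/(3U)$. On the other hand,

$$\psi\big((1-\epsilon)T_*\big)\le2T_*(t/U)^{2/(1-\epsilon)}=o(t^2/U).$$

Hence $\Theta\ge(1-\epsilon)M$.

For the upper bound, use Lemma (iii) with $s=\epsilon U/(1+\epsilon)$:

$$\psi(\Theta)\le T\ln\big(1+e^{-U/2(1+\epsilon)T}\big)+\frac{64t^2}{\epsilon U}\le\psi\big((1+\epsilon)M\big)+\frac{64t^2}{\epsilon U}.$$

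Since $g/M\le2\ln(U/t)+\ln2$, we also have

$$\psi\big((1+2\epsilon)M\big)-\psi\big((1+\epsilon)M\big)\ge\epsilon M\ln\big(1+2e^{-g/(1+\epsilon)M}\big)\ge\frac\epsilon2\,T_*\,(t/U)^{2/(1+\epsilon)} .$$

For large $U/t$ this exceeds $64t^2/(\epsilon U)$, so $\Theta\le(1+2\epsilon)M$. The required size of $U/t$ depends only on $\epsilon$. ∎

We now turn to individual state points and to detection regions of any shape. The average can be removed at half filling if each plaquette carries flux $\pi$. Take $L\equiv2\pmod 4$, with hopping $t$ on horizontal bonds and $(-1)^{i_1}t$ on vertical bonds in column $i_1$. Translations and the exchange of the two axes are symmetries up to gauge transformations, so all bonds remain equivalent.

**Theorem 2.** *For flux $\pi$, $\mu=0$, all $U\ge0$, all $T>0$ and every real function $f$,*

$${\rm Var}\Big(\sum_if_in_i\Big)\ge T\kappa\sum_if_i^2+\gamma\sum_{\langle ij\rangle}(f_i-f_j)^2,\qquad \gamma=\frac{t^2}{816\,\Lambda^2}. \tag{15}$$

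In particular, $\delta n^2_{\rm n.l.}\le-4\gamma$ throughout the crossover. The variance in a region exceeds its thermodynamic value by at least $\gamma$ per boundary bond, so fluctuation thermometry in any proper subregion overestimates $T$. As $T\to0$, the order $t^2/(t+U)^2$ of $\gamma$ is optimal, by (14) and $\delta n^2\le1$.

*Proof.* Let $F=\sum_if_iq_i$, which has zero mean, and $D=\sum_{\langle ij\rangle}(f_i-f_j)^2$. Let $(F,F)=T\int_0^{1/T}\langle e^{\tau H}Fe^{-\tau H}F\rangle\,d\tau$ be the Duhamel correlation. We prove two inequalities whose sum is (15):

$$(F,F)\ge T\kappa\sum_if_i^2, \tag{16}$$

$$\langle F^2\rangle-(F,F)\ge\gamma D. \tag{17}$$

For (16) we apply Lieb's fermionic reflection positivity [9] and the chessboard argument [10] to an imaginary potential. Call columns $1,\dots,L/2$ the left half, and let $\bar i=(1-i_1,i_2)$ be the mirror image of a left site $i$. Define $d_{i\sigma}=(-1)^{i_1-1}c^\dagger_{\bar i\sigma}$.

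In terms of $d$, the Hamiltonian of the right half has the same form as that of the left half, and $q_{\bar i}$ changes sign. Because $L/2$ is odd, every bond joining the halves contributes $-t\sum_\sigma(c^\dagger_{i\sigma}d^\dagger_{i\sigma}+d_{i\sigma}c_{i\sigma})$.

Let $a_{i\sigma}$ be real annihilation matrices on the left Fock space, let $\Pi$ be its parity, and put $b_{i\sigma}=\Pi a_{i\sigma}$. The representation $c=a\otimes1$, $d=\Pi\otimes b$ gives

$$H-iF=H_L(f)\otimes1+1\otimes\overline{H_L(\bar f)}-t\sum_\alpha B_\alpha\otimes B_\alpha .$$

Here $H_L(f)$ is the left Hamiltonian including its imaginary potential, and $\bar f_i=f_{\bar i}$. The real matrices $B_\alpha$ run over the $b$ and $b^\dagger$ at the two cuts.

Expand $Z(f)={\rm Tr}\,e^{-(H-iF)/T}$ in a Dyson series in the last term. Each contribution is a positive coefficient times a trace depending on $f$, times the complex conjugate of the same trace for $\bar f$. The Cauchy–Schwarz inequality therefore gives

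$$|Z(f)|^2\le Z(f^+)Z(f^-),$$

where $f^+$ and $f^-$ are the mirror-symmetric extensions of the two halves of $f$.

Put $W(f)=(F,F)-T\kappa\sum_if_i^2$. We have $\ln Z(\lambda f)=\ln Z(0)-\lambda^2(F,F)/2T^2+O(\lambda^3)$, and $\sum_if_i^2$ is the mean of its values for $f^\pm$. Hence

$$W(f)\ge\tfrac12\big[W(f^+)+W(f^-)\big].$$

By symmetry, this holds for a reflection through any bond.

Now minimize $W$ over the finitely many functions with values in the range of $f$. Among the minimizers, choose one with the fewest bonds joining unequal values. If such a bond exists, reflect through it. Both reflected functions are minimizers, and at least one has fewer such bonds, a contradiction. So the chosen minimizer is constant. For a constant function $W=0$, since $H$ conserves particle number. This proves (16).

The left side of (17) is the quantum variance of Ref. [11]. We bound it using two frequency moments. In an eigenbasis of $H$, with Gibbs weights $p_a$ and $\omega_{ab}=E_b-E_a$,

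$$\langle F^2\rangle-(F,F)=\sum_{a,b}|F_{ab}|^2(p_a-p_b)\,\omega_{ab}\;\varphi(\omega_{ab}^2),$$

$$\varphi(\omega^2)=\frac{\coth(\omega/2T)-2T/\omega}{2\omega}=\sum_{l\ge1}\frac{2T}{\omega^2+(2\pi lT)^2}.$$

The weights multiplying $\varphi$ are nonnegative, and $\varphi$ is convex. The Bessel recurrence gives $(\coth u-1/u)^{-1}=3/u+I_{5/2}(u)/I_{3/2}(u)\le3/u+1$ for $u>0$. Thus $\varphi(\omega^2)\ge1/(12T+2|\omega|)$, and Jensen's inequality yields

$$\langle F^2\rangle-(F,F)\ge\frac{m_1}{12T+2\sqrt{m_3/m_1}}, \tag{18}$$

where $m_1=\langle[F,[H,F]]\rangle$, $m_3=\langle[J,[H,J]]\rangle$ and $J=i[H,F]$.

The first moment is $m_1=kD$, with $k=-\langle h_{ij}\rangle$. Convexity in $t$ gives $2k=t\,\partial_tP\ge\phi$. By Lemma (i), $k\ge t^2/(16\Lambda)$.

For $m_3$, note that $J$ is the second quantization of a nearest-neighbour matrix $\mathsf j$ with squared Hilbert–Schmidt norm $\|\mathsf j\|_2^2=2t^2D$. For each spin, the second quantization of a traceless Hermitian matrix has norm equal to half its trace norm. The hopping matrix has norm at most $4t$, so it contributes at most $16t\|\mathsf j\|_2^2$ to $m_3$.

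Up to a constant, the interaction is $U\sum_i(n_{i\uparrow}-\frac12)(n_{i\downarrow}-\frac12)$. With $e_i$ the unit vector at site $i$,

$$\|[J,n_{i\sigma}]\|=\|\mathsf je_i\|,\qquad \|[J,[J,n_{i\sigma}]]\|\le\|\mathsf j^2e_i\|+\|\mathsf je_i\|^2 .$$

By the Leibniz rule, site $i$ contributes at most $U(\|\mathsf j^2e_i\|+3\|\mathsf je_i\|^2)$. Each site has four neighbours, so

$$\sum_i\|\mathsf j^2e_i\|\le\sum_{i,l}|\mathsf j_{li}|\,\|\mathsf je_l\|\le2\|\mathsf j\|_2^2 .$$

Altogether $m_3\le(32t+10U)t^2D\le40(\Lambda-T)t^2D$.

It follows that $m_3/m_1\le640\Lambda(\Lambda-T)\le640(\Lambda-T/2)^2$. The denominator in (18) is therefore at most $51\Lambda$, which proves (17). ∎

The proof of (17) does not use the flux. On the ordinary half-filled square lattice it gives $\delta n^2\ge4\gamma$. Combined with the bound $\kappa\le1/U$ of Ref. [6], this yields $\delta n^2/\kappa\ge4\gamma U$. For every $U>0$, the ratio of local to thermodynamic fluctuations thus diverges as $T\to0$, uniformly in the volume. This is a quantitative form of the cancellation described in Ref. [4].

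Finally, we note the limits of these results. Theorem 1 concerns averages. It guarantees a state with $U\ge U_0$ at which $\delta n^2/\kappa\ge\Theta$, but it does not give the ratio at the starting point. In part (d), for instance, the average includes the doped flanks of the Mott plateau. We have not proved the pointwise inequality at all temperatures for the half-filled lattice without flux.

The sum rule is compatible with the critical point proposed in Ref. [5], since it requires any region of positive non-local correlations to be outweighed by negative ones. All of its ingredients follow from the density and double occupancy at fixed $T$. These are accessible in a trapped gas whose interaction is tuned with a Feshbach resonance.
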